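\documentclass[12pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\ahom}{\overline{\a}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ahom}{\overline{\A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
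\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp doubling for periodic equations]{Sharp doubling inequalities for periodic elliptic equations, above and below the minimal scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a solution of a periodic, uniformly elliptic equation with initial doubling ratio~$M$. On every scale $r\geq C\log M$, we show that it satisfies the doubling and three-ellipsoid inequalities of a harmonic function, up to a factor of $M^{C/r+C(\log M)^2/r^2}$. This removes the iterated logarithm from an estimate of Armstrong, Kuusi and Smart. A matching lower bound identifies $(\log M)^{3/2}$ as the scale at which the loss begins. Below the scale $\log M$ the estimates fail even for smooth coefficients: in dimensions $d\geq3$ the doubling ratio can jump to $\exp(M^c)$. For Lipschitz coefficients it never exceeds $\exp(M^C)$.
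\end{abstract}

\maketitle

\section{Introduction}

Quantitative unique continuation limits how quickly a solution can become small as we pass to smaller balls. The model case is a harmonic function~$h$ in~$B_R$, for which $\log\|h\|_{L^2(B_r)}$ is convex in~$\log r$. For $\theta\in(0,1)$ and $r\leq R$, this gives the \emph{three-ball inequality}
\[
\|h\|_{L^2(B_{\theta r})}\leq\|h\|_{L^2(B_{\theta^2r})}^{1/2}\|h\|_{L^2(B_r)}^{1/2}
\]
and the \emph{doubling inequality}
\[
\|h\|_{L^2(B_R)}\leq M\|h\|_{L^2(B_{\theta R})}
\quad\implies\quad
\|h\|_{L^2(B_r)}\leq M\|h\|_{L^2(B_{\theta r})}.
\]

For equations with periodic coefficients, homogenization suggests that both should survive on large scales, with some loss. Armstrong, Kuusi and Smart~\cite{AKS2} proved this for $r\geq C\log M$, with a loss of $M^{C\log\log M}$. They conjectured that this loss is sharp, and they asked what happens on smaller scales when the coefficients are Lipschitz. This paper addresses both questions.

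\subsection*{Statement of the main results}
Let $d\geq2$ and $\Lambda\geq 1$. We study weak solutions of
\begin{equation}\label{e.pde}
-\nabla\cdot\a\nabla u=0,
\end{equation}
where $\a$ is a measurable field of real symmetric matrices such that
\begin{equation}\label{e.ass}
I_d\leq\a\leq\Lambda I_d
\qquad\mbox{and}\qquad
\a(\cdot+z)=\a\quad\forall z\in\Z^d.
\end{equation}
We write $\ahom$ for the homogenized matrix and $E_r:=\{x:x\cdot\ahom^{\,-1}x<r^2\}$ for its ellipsoids.

\begin{theorem}[Sharp three-ellipsoid and doubling inequalities]\label{t.main}
For every $\theta\in(0,1)$ there exists $C(\theta,d,\Lambda)<\infty$ with the following property. Let $M\geq3$ and $R\geq C\log M$, and let $u\in H^1(E_R)$ be a solution of~\eqref{e.pde} in~$E_R$ such that
\begin{equation}\label{e.initial}
\|u\|_{L^2(E_R)}\leq M\|u\|_{L^2(E_{\theta R})}.
\end{equation}
Set
\[
\nu(r):=\frac Cr+C\Bigl(\frac{\log M}{r}\Bigr)^{2}.
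\]
Then, for every $r\in[C\log M,R]$,
\begin{align}
\label{e.three}
\|u\|_{L^2(E_{\theta r})}&\leq M^{\nu(r)}\|u\|_{L^2(E_{\theta^2r})}^{1/2}\|u\|_{L^2(E_r)}^{1/2},\\
\label{e.doubling}
\|u\|_{L^2(E_{\theta r})}&\leq M^{1+\nu(r)}\|u\|_{L^2(E_{\theta^2r})},\\
\label{e.cube}
\|u\|_{L^2(E_r)}&\leq M^3\|u\|_{L^2(E_{\theta r})}.
\end{align}
\end{theorem}

Thus the exponent $C\log\log M$ of~\cite[Theorem 1.1]{AKS2} is not sharp. Once $r$ is a large multiple of $\log M$, the exponents of~$M$ in~\eqref{e.three} and~\eqref{e.doubling} are as close as we wish to their values for harmonic functions. In addition, $\theta$ need not be small, and the equation is not required to hold outside of~$E_R$.

The factor $M^{\nu(r)}$ is bounded for $r\geq(\log M)^{3/2}$, and it tends to one as $r/(\log M)^{3/2}\to\infty$. On smaller scales it cannot be improved, under a simple condition on the fourth-order homogenized tensor~$\ahom_4$ (see Section~\ref{s.prelims}).

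\begin{theorem}[Optimality of the loss]\label{t.sharp}
Suppose that
\begin{equation}\label{e.nondeg}
\xi\cdot\ahom\xi=0\quad\mbox{and}\quad\ahom_4\!:\!\xi^{\otimes4}\neq0
\qquad\mbox{for some }\xi\in\mathbb C^d.
\end{equation}
This holds, for instance, for $\a=\operatorname{diag}(1,2+\cos2\pi x_1,1,\ldots,1)$. Let $\theta\in(0,1)$. There exist $C,c>0$, depending on $(\theta,\a)$, such that, whenever $M\geq3$ and
\[
C\log M\leq r\leq c(\log M)^{3/2},
\]
some solution in~$\R^d$ satisfies~\eqref{e.initial} for all sufficiently large~$R$, but violates both~\eqref{e.three} and~\eqref{e.doubling} if $\nu(r)$ is replaced by $c(\log M)^2/r^2$.
\end{theorem}

In~\cite[Remark 4.1]{AKS2} it is conjectured that two estimates have minimal scale $(\log M)^p$ for some $p\in(1,2)$. One is the three-ellipsoid inequality with a prefactor close to one, and the other is the doubling inequality with ratio~$M^C$. The theorems above give $p=\frac32$ for the first, and show that the second already holds with $p=1$.

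For Lipschitz coefficients, we can continue to all scales.

\begin{corollary}[Doubling on every scale]\label{c.lip}
Let $\a$ be Lipschitz with constant~$L$, and let $\theta\in(0,1)$. There exists $C(L,\theta,d,\Lambda)<\infty$ such that, for all $M\geq3$ and $R>0$, every solution in~$E_R$ satisfying~\eqref{e.initial} also satisfies
\[
\|u\|_{L^2(E_r)}\leq\exp(M^C)\|u\|_{L^2(E_{\theta r})},\qquad\forall r\in(0,R].
\]
\end{corollary}

The proof makes no use of periodicity below the scale $C\log M$, so one might expect a much better bound to be true. Our last result shows that only the value of~$C$ can be improved.

\begin{theorem}[Breakdown below the minimal scale]\label{t.example}
Let $d\geq3$. There exist $\a\in C^\infty$, satisfying~\eqref{e.ass} for some~$\Lambda$, and a nonzero solution~$u$ of~\eqref{e.pde} in~$\R^d$ such that, for some $C,c>0$,
\begin{equation}\label{e.decay}
|u(x)|\leq C\exp\bigl(C|x_2|-e^{c|x_3|}\bigr).
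\end{equation}
Moreover, for each $\theta\in(0,1)$ there are $C,c,c'>0$ such that, for every $M\geq C$, some $\Z^d$-translate~$v$ of~$u$ satisfies~\eqref{e.initial} with $R=c'\log M$, and yet
\begin{equation}\label{e.jump}
\|v\|_{L^2(E_r)}\geq\exp(M^c)\|v\|_{L^2(E_{\theta r})},\qquad\forall r\in[C,cR].
\end{equation}
\end{theorem}

In particular, Theorem~\ref{t.main} becomes false for smooth coefficients if the lower bound $C\log M$ on $r$ and $R$ is relaxed to $\delta\log M$ with $\delta$ small. Such an extension was proposed in~\cite{AKS2} as a way to exclude eigenvalues of periodic operators.

\subsection*{Comparison to previous works}
Lin and Shen~\cite{LS} obtained a doubling inequality on every scale by compactness, and Kenig and Zhu~\cite{KZ} proved a three-ball inequality with an algebraic error term. The error was made exponentially small in~\cite{AKS1} by means of large-scale analyticity. Kenig, Zhu and Zhuge~\cite{KZZ} showed that the doubling ratio stays below $CM$ for $r\geq M^C$. The strongest earlier estimates we know of are those of~\cite{AKS2}, where the loss is small for $r\geq C(\log M)^4$ and is $M^{C\log\log M}$ for $r\geq C\log M$.

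For Lipschitz coefficients, the earlier every-scale bounds were $\exp(\exp(CM^\tau))$ for any $\tau>0$ in~\cite{KZZ} and $\exp(M^{C\log\log M})$ in~\cite{AKS2}. Theorem~\ref{t.example} rules out the bound $M^{C(\log\log M)^p}$ hoped for in~\cite{KZZ}. It has no analogue in $d=2$, where~\cite{KZZ} gives $M^{C\log M}$. The necessity of the scale $\log M$ was previously known only for non-Lipschitz coefficients, from Filonov's example~\cite{Fil}.

Like~\cite{AKS2}, we use large-scale analyticity to reduce to heterogeneous polynomials, compare these with harmonic polynomials, and iterate down the scales. The difference is that we conjugate the full homogenized operator exactly to the Laplacian, by applying the Morse lemma to its symbol. (For the link between polynomially growing solutions and the dispersion relation, see Kuchment and Pinchover~\cite{KP}.) A duality argument then carries the comparison up to the boundary of~$E_R$.

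In Theorem~\ref{t.example}, the solution is passed to higher and higher Fourier modes by alternating the anisotropy of the coefficients. This mechanism goes back to Pli\'s~\cite{P} and Miller~\cite{Mi}. Krymskii, Logunov and Pagano~\cite{KLP} used it to obtain doubly exponential decay on $\mathbb T^2\times\R$ with uniformly $C^1$ coefficients, without periodicity along the axis. Abstract time-periodic parabolic equations whose period map shifts the modes appear in~\cite{EKZ}. Our task is to make all the transfers with one smooth periodic field, so that each transfer interferes with all the others.

\subsection*{Outline of the paper}
Section~\ref{s.prelims} collects the facts we quote. Section~\ref{s.poly} compares heterogeneous and harmonic polynomials. Theorem~\ref{t.main} and Corollary~\ref{c.lip} are proved in Section~\ref{s.main}, and Theorem~\ref{t.sharp} in Section~\ref{s.sharp}. Section~\ref{s.example}, which can be read independently, proves Theorem~\ref{t.example}.

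\section{Preliminaries}\label{s.prelims}

\subsection{Notation}
In Sections~\ref{s.prelims}--\ref{s.main}, the constants $C$ and $c$ depend only on $(\theta,d,\Lambda)$ unless stated otherwise. We change variables by $x\mapsto\ahom^{\,-1/2}x$. Then $\ahom=I_d$, $E_r=B_r$, and ``periodic'' refers to the lattice $\ahom^{\,-1/2}\Z^d$. We write $r\wedge s:=\min\{r,s\}$ and
\[
\cL:=\nabla\cdot\a\nabla,\qquad\|f\|_r:=\|f\|_{L^2(B_r)},\qquad D(r):=\frac{\|u\|_r}{\|u\|_{\theta r}}.
\]

Let $\HH_m$ be the space of harmonic polynomials of degree at most~$m$. If $h\in\HH_m$ has homogeneous parts~$h_k$, then
\begin{equation}\label{e.orth}
\|h\|_r^2=\sum_k\Bigl(\frac rR\Bigr)^{2k+d}\|h_k\|_R^2,
\qquad
\|h\|_{L^2(\partial B_R)}^2=\sum_k\frac{2k+d}{R}\|h_k\|_R^2.
\end{equation}
If $g$ is harmonic in $\R^d\setminus\{0\}$ and homogeneous of degree $l\in\Z$, then
\begin{equation}\label{e.solid}
\|\nabla g\|_{L^2(\partial B_r)}^2=l(2l+d-2)r^{-2}\|g\|_{L^2(\partial B_r)}^2.
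\end{equation}

\subsection{Correctors and large-scale analyticity}
We recall the following from~\cite[Section 2]{AKS1} and~\cite[Section 3.1]{AKS2}. The correctors~$\phi_k$ and homogenized tensors~$\ahom_k$ are symmetric tensors of order~$k$. We have $\phi_{-1}=0$, $\phi_0=1$ and $\ahom_0=0$. For $k\geq1$, the constant $\ahom_k$ and the periodic, mean-zero function $\phi_k$ are determined by
\begin{equation}\label{e.corr}
\cL\phi_k+\nabla\cdot(\a\phi_{k-1})+\a\nabla\phi_{k-1}+\a\phi_{k-2}=\ahom_k.
\end{equation}
Here $\nabla$ is contracted with~$\a$, and the other products are symmetrized. We have $\ahom_2=\ahom$, $\ahom_k=0$ for odd~$k$, and
\begin{equation}\label{e.corrbounds}
\|\phi_k\|_{L^\infty}+\|\nabla\phi_k\|_{L^2(\mathrm{cell})}+|\ahom_k|\leq C^k.
\end{equation}
For smooth~$v$ and $l\geq1$, set $\mathcal E_lv:=\sum_{k=0}^l\phi_k\!:\!\nabla^kv$. The product rule and~\eqref{e.corr} give
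\begin{multline}\label{e.twoscale}
\cL\mathcal E_lv=\sum_{k=2}^l\ahom_k\!:\!\nabla^kv
+(\a\nabla\phi_l+\a\phi_{l-1})\!:\!\nabla^{l+1}v\\
+\nabla\cdot\bigl(\a\,(\phi_l\!:\!\nabla^l\nabla v)\bigr).
\end{multline}
The symbol of the full homogenized operator is
\[
\mathscr A(\xi):=\sum_{k\geq2}\ahom_k\!:\!\xi^{\otimes k}=\xi\cdot\xi+O(|\xi|^4).
\]
It is even, and it is holomorphic for $|\xi|<c$. Let $\Ahom_m$ be the space of polynomials~$q$ of degree at most~$m$ with $\mathscr A(\nabla)q=0$. By~\eqref{e.twoscale}, the elements of $\A_m:=\mathcal E_m\Ahom_m$ are solutions in~$\R^d$. They are called heterogeneous polynomials.

\begin{proposition}[{\cite[Theorem 1.1]{AKS1}}]\label{p.analytic}
If $m\in\N$, $R\geq Cm$ and $u$ is a solution in~$B_R$, then there exists $\psi\in\A_m$ such that
\[
\|u-\psi\|_r\leq\Bigl(\frac{Cr}R\Bigr)^{m+1}\|u\|_R,\qquad\forall r\in[Cm,R].
\]
\end{proposition}

\section{Heterogeneous and harmonic polynomials}\label{s.poly}

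\subsection{A Bernstein inequality}
For a general polynomial, a derivative costs $m^2/r$. On $\Ahom_m$ it costs only $m/r$.

\begin{lemma}\label{l.bernstein}
If $m\in\N$, $r\geq Cm$ and $q\in\Ahom_m\cup\HH_m$, then $\|\nabla q\|_r\leq Cmr^{-1}\|q\|_r$.
\end{lemma}

\begin{proof}
It suffices to treat $\Ahom_m$, which equals $\HH_m$ when $\a=I_d$. Let $\beta=\beta(r)$ be the maximum of $\|\nabla q\|_r$ over $q\in\Ahom_m$ with $\|q\|_r=1$, and let $q$ be a maximizer. Suppose that $m/r\leq\beta\leq c_0$ for a small constant~$c_0$. Since $\Ahom_m$ is closed under differentiation,
\[
\|\Delta q\|_r\leq\sum_{k\geq4}|\ahom_k|\,\|\nabla^kq\|_r\leq C\beta^4.
\]
The divergence theorem gives $\int_{\partial B_r}q^2\leq d/r+2\beta\leq C\beta$. On $\partial B_r$, the function $q$ is a sum of spherical harmonics of degree at most~$m$, so its tangential gradient satisfies $\int_{\partial B_r}|\nabla_{\mathrm{tan}}q|^2\leq C(m/r)^2\beta$. Rellich's identity
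\[
r\int_{\partial B_r}\bigl(|\partial_rq|^2-|\nabla_{\mathrm{tan}}q|^2\bigr)
=2\int_{B_r}(x\cdot\nabla q)\Delta q-(d-2)\int_{B_r}|\nabla q|^2
\]
then yields $\int_{\partial B_r}|\partial_rq|^2\leq C(m/r)^2\beta+C\beta^5$. Therefore
\[
\beta^2=\int_{\partial B_r}q\,\partial_rq-\int_{B_r}q\Delta q\leq C\frac mr\beta+C\beta^3.
\]
For small~$c_0$, we conclude that $\beta(r)\leq c_0$ implies $\beta(r)\leq C_0m/r$. In particular, $\beta(r)\neq c_0$ for $r>C_0m/c_0$. The function $\beta$ is continuous and, by scaling, tends to zero at infinity. Hence $\beta(r)<c_0$ for all such~$r$.
\end{proof}

\subsection{Conjugating the homogenized operator to the Laplacian}
Write $\mathscr A(\xi)=\xi\cdot B(\xi)\xi$, where $B(\xi):=\int_0^1(1-t)\nabla^2\mathscr A(t\xi)\,dt=I_d+O(|\xi|^2)$ is symmetric. Set $\Psi(\xi):=B(\xi)^{1/2}\xi$ and $\Phi:=\Psi^{-1}$. Both maps are holomorphic for $|\xi|<c$, have real Taylor coefficients, and differ from the identity by at most $C|\xi|^3$. Moreover
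\[
\Psi(\xi)\cdot\Psi(\xi)=\mathscr A(\xi).
\]
With $g:=\Psi-\mathrm{id}$ and $\tilde g:=\Phi-\mathrm{id}$, define
\begin{equation}\label{e.ST}
S:=\sum_\alpha\frac{x^\alpha}{\alpha!}g(\nabla)^\alpha,
\qquad
T:=\sum_\alpha\frac{x^\alpha}{\alpha!}\tilde g(\nabla)^\alpha.
\end{equation}
On a polynomial, these sums are finite and do not raise the degree. As power series in~$\xi$ with polynomial coefficients,
\[
Se^{x\cdot\xi}=e^{x\cdot\Psi(\xi)}\qquad\mbox{and}\qquad Te^{x\cdot\xi}=e^{x\cdot\Phi(\xi)}.
\]
It follows that $T=S^{-1}$ and
\begin{equation}\label{e.intertwine}
\Delta S=S\mathscr A(\nabla).
\end{equation}
Thus $T$ maps $\HH_m$ onto $\Ahom_m$, and $\cT p:=\sum_k\phi_k\!:\!\nabla^kTp$ maps $\HH_m$ onto~$\A_m$.

\begin{proposition}\label{p.compare}
If $m\in\N$, $r\geq Cm$ and $p\in\HH_m$, then
\begin{equation}\label{e.psiq}
\|\cT p-Tp\|_r\leq Cmr^{-1}\|Tp\|_r
\end{equation}
and
\begin{equation}\label{e.compare}
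e^{-Cm^3/r^2}\|p\|_r\leq\|\cT p\|_r\leq e^{Cm^3/r^2}\|p\|_r.
\end{equation}
\end{proposition}

\begin{proof}
Let $q:=Tp$, $\psi:=\cT p$ and $\lambda:=m/r$. By Lemma~\ref{l.bernstein}, each component of $g(\nabla)$ and $\tilde g(\nabla)$ has norm at most $C\lambda^3$ on $(\Ahom_m,\|\cdot\|_r)$ and on $(\HH_m,\|\cdot\|_r)$. Summing the series~\eqref{e.ST} gives
\[
\|q\|_r\leq e^{Cr\lambda^3}\|p\|_r\qquad\mbox{and}\qquad\|p\|_r=\|Sq\|_r\leq e^{Cr\lambda^3}\|q\|_r.
\]
The same lemma and~\eqref{e.corrbounds} give~\eqref{e.psiq} and
\[
\|\psi\|_r^2=\|q\|_r^2+2\int_{B_r}\phi_1\cdot q\nabla q+O(\lambda^2)\|q\|_r^2.
\]
Each component of $\phi_1$ is the divergence of a bounded periodic field. We integrate by parts and use $\int_{\partial B_r}|f|\leq\int_{B_r}(dr^{-1}|f|+|\nabla f|)$ with $f=q\nabla q$. This bounds the middle term by $C\lambda^2\|q\|_r^2$. Since $\lambda^2\leq r\lambda^3=m^3/r^2$, we obtain~\eqref{e.compare}.
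\end{proof}

We will also need the transpose of~$S$. Expand $g(\xi)^\alpha=\sum_{|\beta|\geq3|\alpha|}g_{\alpha\beta}\xi^\beta$. Cauchy's estimates give $|g_{\alpha\beta}|\leq C^{|\beta|}$. The part of~$S$ which lowers degrees by exactly~$k$ is the differential operator
\begin{equation}\label{e.Sk}
S_k:=\sum_{|\beta|-|\alpha|=k}g_{\alpha\beta}\frac{x^\alpha}{\alpha!}\partial^\beta.
\end{equation}
We have $S_0=1$ and $S_1=0$. For $k\geq2$, only terms with $1\leq|\alpha|\leq k/2$ occur. Separating degrees in~\eqref{e.intertwine}, taking formal transposes and using that $\mathscr A$ is even, we get
\begin{equation}\label{e.transpose}
S_n^*\Delta=\sum_{k+l=n+2}(\ahom_l\!:\!\nabla^l)S_k^*,\qquad\forall n\geq0.
\end{equation}

\section{Doubling and three-ellipsoid inequalities above the minimal scale}\label{s.main}

We begin with a rough propagation of smallness, in the spirit of~\cite[Theorem 1.4]{AKS1}.

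\begin{lemma}\label{l.small}
Let $\theta_1\in(0,1)$, and allow the constants to depend on~$\theta_1$. Suppose that $C\leq n\leq cR$ and that $w$ is a solution in~$B_R$ with $\|w\|_R\leq1$ and $\|w\|_{\theta_1R}\leq e^{-n}$. Then $\|w\|_{\theta R}\leq e^{-cn}$.
\end{lemma}

\begin{proof}
Let $s:=\sigma R$ with $\sigma\leq\theta_1$ small, and let $1\leq l\leq cs$. By~\eqref{e.orth} and~\eqref{e.compare}, every $\psi\in\A_l$ satisfies $\|\psi\|_{2s}\leq C^l\|\psi\|_s$. Let $z$ be a lattice point with $|z|\leq\frac12(1+\theta)R$. Applying Proposition~\ref{p.analytic} in $B_{(1-\theta)R/2}(z)$, we get
\[
\|w\|_{L^2(B_{2s}(z))}\leq C^l\|w\|_{L^2(B_s(z))}+(C\sigma)^l.
\]
Fix $\sigma$ so that $C\sigma\leq e^{-1}$. Taking $l$ to be a small multiple of $n'\in[C,n]$, we see that a bound $e^{-n'}$ on $B_s(z)$ implies a bound $e^{-cn'}$ on $B_{2s}(z)$. A bounded number of such steps covers~$B_{\theta R}$.
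\end{proof}

The next proposition is the main step. It sharpens large-scale analyticity by bounding the approximating polynomial almost up to the boundary, with a constant close to one.

\begin{proposition}\label{p.model}
Suppose that $R\geq2$, $m\in\N$ and $C\log R\leq m\leq cR$. For every solution~$u$ in~$B_R$, there exists $p^\flat\in\HH_m$ such that
\begin{equation}\label{e.model}
\|p^\flat\|_{R-C}\leq e^{Cm^3/R^2}\|u\|_R
\qquad\mbox{and}\qquad
\|u-\cT p^\flat\|_{\theta R}\leq e^{-cm}\|u\|_R.
\end{equation}
\end{proposition}

\begin{proof}
Normalize $\|u\|_R=1$, and set $\lambda:=m/R$ and $\ep:=m\lambda^2$. By the hypothesis on~$m$, fixed powers of~$R$ are bounded by~$C^m$, and $(C\lambda)^m\leq e^{-m}\leq\ep$.

Let $\rho:=\theta_0R$, where $\theta_0\leq\frac12$ is so small that $C\theta_0\leq e^{-1}$ in Proposition~\ref{p.analytic}. Let $K\geq2$ be an integer constant, to be fixed in Step~4. That proposition gives $p\in\HH_{Km}$ such that $q:=Tp$ and $\psi:=\cT p$ satisfy
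\begin{equation}\label{e.approx}
\|u-\psi\|_\rho\leq e^{-Km}\qquad\mbox{and}\qquad\|q\|_\rho\leq2\|\psi\|_\rho\leq4.
\end{equation}
In Steps 1--4 we prove that, for every $h\in\HH_m$,
\begin{equation}\label{e.dual}
\int_{B_R}ph\leq e^{C\ep}\bigl(\|h\|_R^2+CH^2\bigr)^{1/2},
\qquad\mbox{where }H:=\|h\|_{L^2(\partial B_R)}.
\end{equation}
We write $\Sigma:=B_R\setminus B_{R-3}$.

\smallskip
\emph{Step 1: A test function for the Laplacian.} Define
\[
Q:=(|x|^2-R^2)\sum_k\frac{h_k}{4k+2d},
\qquad
Y:=\sum_k\frac{R^2h_k}{2k+d}\int_R^{|x|}\Bigl(\frac Rs\Bigr)^{2k+d-2}\frac{ds}s.
\]
Then $\Delta Q=h$, the function $Y$ is harmonic away from the origin, and $Y-Q$ vanishes on $\partial B_R$ together with its gradient.

By~\eqref{e.solid}, the harmonic factor $Q_1:=\sum_kh_k/(4k+2d)$ satisfies $\|Q_1\|+R\|\nabla Q_1\|\leq C\|h\|$, both in $L^2(B_R)$ and in $L^2(\partial B_R)$. Each further derivative costs~$C\lambda$. Hence, for $l\geq2$,
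\begin{equation}\label{e.Q}
\|\nabla^lQ\|_R\leq C^lm\lambda^{l-2}\|h\|_R,
\qquad
\|\nabla^lQ\|_{L^2(\Sigma)}\leq C^l\lambda^{l-2}H.
\end{equation}

The $k$th term of~$Y$ is the difference of two homogeneous harmonic functions, of degrees $k$ and $2-d-k$. Both are bounded on $\partial B_R$ by $CR^2(k+1)^{-2}|h_k|$. The exception is $(d,k)=(2,0)$, where the term is a logarithm and its gradient is homogeneous. Using~\eqref{e.solid} and orthogonality within each of the two families, we get
\[
\|\nabla^lY\|_{L^2(\partial B_r)}\leq C^{l+1}\lambda^{l-2}(R/r)^{m+d}H
\]
for $2\leq l\leq5m$ and $\rho/2\leq r\leq R$. For $l\in\{0,1\}$ the same holds with an extra factor~$m^2$.

Take an Ehrenpreis cutoff~\cite[Theorem 1.4.2]{H}: a smooth~$\chi$ with $\chi=0$ on $B_{\rho/2}$, $\chi=1$ outside $B_\rho$, and $|\partial^\beta\chi|\leq(C\lambda)^{|\beta|}$ for $|\beta|\leq5m$. Set $f:=\chi Y$. There is an integer $L\in[m,Cm]$ such that
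\begin{equation}\label{e.f}
\|\nabla^lf\|_{L^2(\partial B_r)}\leq C^l\lambda^{l-2}(R/r)^LH,
\qquad2\leq l\leq5m,\quad r\leq R.
\end{equation}
Here the extra factor $m^2$ has been absorbed, since $R/r\geq2$ on the support of~$\nabla\chi$. The function $\Delta f$ is supported in~$\overline B_\rho$, and Green's formula for $p$ and $f-Q$ gives
\begin{equation}\label{e.green}
\int p\,\Delta f=\int_{B_R}ph.
\end{equation}

\smallskip
\emph{Step 2: A test function for~$\cL$.} Let $f_k:=S_k^*f$ and $f':=\sum_{k=2}^mf_k$. Consider a term of $\nabla^lf_k$ coming from~\eqref{e.Sk} with $|\alpha|=j$. It contains $k+j+l$ derivatives, at least $k+l$ of which fall on~$f$. Also $|\partial^\gamma x^\alpha|\leq R^j\lambda^{|\gamma|}$ in~$B_R$. So~\eqref{e.f} gives, for $2\leq k\leq m$, $0\leq l\leq3m$ and $r\leq R$,
\[
\|\nabla^lf_k\|_{L^2(\partial B_r)}\leq C^{k+l}\lambda^{k+l-2}(R/r)^LH\sum_{1\leq j\leq k/2}\frac{m^j}{j!}.
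\]
Summing first over $k\geq2j$ and then over~$j$, we obtain
\begin{equation}\label{e.fprime}
\sum_{k=2}^m\|\nabla^lf_k\|_{L^2(\partial B_r)}\leq C^{l+1}\lambda^{l-2}(e^{C\ep}-1)(R/r)^LH.
\end{equation}
Since $f$ vanishes on $B_{\rho/2}$, the Sobolev inequality also gives the crude bound
\begin{equation}\label{e.crude}
\|\nabla^lf_k\|_{L^\infty(B_R)}\leq C^m\lambda^{k+l}H,
\qquad0\leq k\leq m,\quad2\leq l\leq2m+2.
\end{equation}

Adding $f'$ to~$f$ changes the Cauchy data on~$\partial B_R$. To repair this, let
\[
\eta:=2(|x|/R)^{2L}-(|x|/R)^{4L},\qquad P:=Q+\eta f',\qquad v:=f+f'-P.
\]
Then $v=(f-Q)+(1-\eta)f'$ vanishes on $\partial B_R$ together with its gradient. For $\rho/2\leq|x|\leq R$ and $l\leq3m$, we have $|\nabla^l\eta|\leq C^{l+1}\lambda^l(|x|/R)^{2L}$. Hence~\eqref{e.fprime} implies
\begin{equation}\label{e.eta}
\|\nabla^l(\eta f')\|_{L^2(\partial B_r)}\leq C^{l+1}\lambda^{l-2}(e^{C\ep}-1)(r/R)^LH.
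\end{equation}
Our test function is
\[
V:=\sum_{k=0}^m\mathcal E_{m+2-k}f_k-\mathcal E_{m+2}P.
\]
By~\eqref{e.twoscale} and~\eqref{e.transpose},
\begin{equation}\label{e.LV}
\cL V=F-G+g_0+\nabla\cdot g_1\quad\mbox{in }B_R,
\end{equation}
where
\[
F:=\sum_{n=0}^mS_n^*\Delta f=\sum_{k+l\leq m+2}\ahom_l\!:\!\nabla^lf_k,
\qquad
G:=\sum_{l=2}^{m+2}\ahom_l\!:\!\nabla^lP.
\]
The remainders $g_0,g_1$ involve only $\nabla^{m+3-k}f_k$ and $\nabla^{m+3}P=\nabla^{m+3}(\eta f')$. By~\eqref{e.corrbounds}, \eqref{e.crude}, \eqref{e.eta} and the Sobolev inequality,
\begin{equation}\label{e.rem}
\|g_0\|_R+\|g_1\|_R\leq(C\lambda)^mH,
\qquad
\|\nabla^lF\|_{L^\infty}\leq C^m\lambda^lH\quad(0\leq l\leq m).
\end{equation}

\smallskip
\emph{Step 3: Testing the equation.} We have $\int_0^R(r/R)^{2L}\,dr\leq\lambda^{-1}$ and, by~\eqref{e.orth}, $H^2\leq C\lambda\|h\|_R^2$. Thus~\eqref{e.Q} and~\eqref{e.eta} give $\|G-h\|_R\leq C(e^{C\ep}-1)\|h\|_R$, and so
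\[
\|G\|_R\leq e^{C\ep}\|h\|_R.
\]
In $\Sigma$ we have $(R/r)^L\leq C$. Therefore, for $2\leq l\leq m+2$,
\[
\sum_{k=0}^m\|\nabla^lf_k\|_{L^2(\Sigma)}+\|\nabla^lP\|_{L^2(\Sigma)}\leq C^l\lambda^{l-2}e^{C\ep}H.
\]
This controls $G$ and all terms of~$V$ except $v+\phi_1\cdot\nabla v$. For those, integration along rays from $\partial B_R$ gives $\|v\|_{H^1(\Sigma)}\leq C\|\nabla^2v\|_{L^2(\Sigma)}$. With the Caccioppoli inequality for~\eqref{e.LV}, we obtain
\[
\|G\|_{L^2(\Sigma)}+\|V\|_{L^2(\Sigma)}+\|\nabla V\|_{L^2(B_{R-1}\setminus B_{R-2})}\leq Ce^{C\ep}H.
\]

Let $\zeta\in C_c^\infty(B_{R-1};[0,1])$ equal one on $B_{R-2}$, with $|\nabla\zeta|\leq C$. Test~\eqref{e.LV} with $\zeta u$, test $\cL u=0$ with $\zeta V$, and subtract:
\[
\int Fu=\int\zeta Gu+\int\nabla\zeta\cdot\a(V\nabla u-u\nabla V)-\int g_0\zeta u+\int g_1\cdot\nabla(\zeta u).
\]
The Caccioppoli inequality for~$u$ and the Cauchy--Schwarz inequality now give
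\begin{equation}\label{e.Fu}
\begin{aligned}
\int Fu&\leq e^{C\ep}\bigl(\|h\|_R\|u\|_{R-3}+CH\|u\|_{L^2(\Sigma)}\bigr)+e^{-m}H\\
&\leq e^{C\ep}\bigl(\|h\|_R^2+CH^2\bigr)^{1/2}.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 4: Identifying the left side.} Recall that $F$ is supported in~$\overline B_\rho$. By~\eqref{e.approx} and~\eqref{e.rem}, we can fix~$K$ so that
\[
\Bigl|\int F(u-\psi)\Bigr|\leq C^me^{-Km}H\leq e^{-m}H.
\]
Next let $j:=\lfloor m/2\rfloor$. For $i\geq1$ the corrector $\phi_i$ has mean zero, so $\phi_i=\Delta^j\tilde\phi_i$ for a periodic $\tilde\phi_i$ with $\|\tilde\phi_i\|_{L^\infty}\leq C^{i+j}$. We move $\Delta^j$ onto $F\nabla^iq$ and apply~\eqref{e.rem} and Lemma~\ref{l.bernstein} in~$B_\rho$:
\[
\Bigl|\int F(\psi-q)\Bigr|\leq\sum_{i\geq1}C^m(C\lambda)^{2j+i}H\leq e^{-m}H.
\]
Finally, \eqref{e.Sk} and Lemma~\ref{l.bernstein} give $\|S_kq\|_\rho\leq C^m(C\lambda)^k$. Since $Sq=p$,
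\[
\Bigl|\int Fq-\int p\,\Delta f\Bigr|=\Bigl|\sum_{k>m}\int S_kq\,\Delta f\Bigr|\leq e^{-m}H.
\]
These three bounds, \eqref{e.green} and~\eqref{e.Fu} prove~\eqref{e.dual}.

\smallskip
\emph{Step 5: Conclusion.} Let $p^\flat:=\sum_{k\leq m}p_k$, and let $C_0$ be the constant in front of $H^2$ in~\eqref{e.dual}. Choose $h_k:=(1-C_0/R)^{2k+d}p_k$ for $k\leq m$. By~\eqref{e.orth},
\[
\int_{B_R}ph=\|p^\flat\|_{R-C_0}^2
\qquad\mbox{and}\qquad
\|h\|_R^2+C_0H^2\leq\|p^\flat\|_{R-C_0}^2.
\]
So~\eqref{e.dual} gives the first estimate in~\eqref{e.model}.

Let $w:=u-\cT p^\flat$. Since $\|p^\flat\|_R\leq C\|p^\flat\|_{R-C_0}$, we have $\|w\|_R\leq Ce^{C\ep}$. By~\eqref{e.orth}, \eqref{e.compare} and~\eqref{e.approx},
\[
\|w\|_{e^{-2}\rho}\leq e^{-Km}+e^{C\ep}\|p-p^\flat\|_{e^{-2}\rho}
\leq e^{-Km}+e^{C\ep-2m}\|p\|_\rho\leq e^{-m}.
\]
Lemma~\ref{l.small} gives $\|w\|_{\theta R}\leq Ce^{C\ep-cm}$. This is the second estimate in~\eqref{e.model}, because $\ep/m$ is small and $m$ is large.
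\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
We may assume $u\not\equiv0$. Set $N:=\log M\geq1$ and $\delta(s):=N/s+N^3/s^2$. We claim that, for a large constant~$C_1$, if $s\in[C_1N,R]$ and $D(s)\leq M^3$, then
\begin{equation}\label{e.step}
\log D(r)\leq\log D(s)+C\delta(s),\qquad\forall r\in[\theta^2s,\theta s].
\end{equation}
The constant $C$ here does not depend on~$C_1$.

Normalize $\|u\|_s=1$. Apply Proposition~\ref{p.model} in~$B_s$ with $m:=\lceil K(N+\log s)\rceil$, where $K$ is so large that $e^{-cm}\leq M^{-20}/s$. This is allowed if $C_1$ is large in terms of~$K$. Note that $m^3/s^2\leq C\delta(s)$, since $(\log s)^3\leq Cs$. Note also that $\delta(s)/N$ is as small as we wish when $C_1$ is large.

Because $\|u\|_{\theta s}\geq M^{-3}$, the estimates~\eqref{e.compare} and~\eqref{e.model} give
\[
\log\frac{\|p^\flat\|_{s-C}}{\|p^\flat\|_{\theta s}}\leq\log D(s)+C\delta(s).
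\]
The function $\log\|p^\flat\|_r$ is convex in $\log r$. Hence, for every $r\leq\theta s$,
\begin{equation}\label{e.flat}
\log\frac{\|p^\flat\|_r}{\|p^\flat\|_{\theta r}}
\leq\Bigl(1+\frac Cs\Bigr)\bigl(\log D(s)+C\delta(s)\bigr)
\leq\log D(s)+C\delta(s).
\end{equation}
The right side is at most $4N$. By~\eqref{e.compare}, it follows that $\|\cT p^\flat\|_r\geq M^{-20}$ for all $r\in[\theta^3s,\theta s]$. For these~$r$, the estimates~\eqref{e.compare} and~\eqref{e.model} therefore give
\[
\bigl|\log\|u\|_r-\log\|p^\flat\|_r\bigr|\leq C\delta(s).
\]
Together with~\eqref{e.flat}, this proves~\eqref{e.step}.

We apply~\eqref{e.step} successively with $s_j:=\theta^jR$. For $r\geq C_1N$ we have
\[
\sum_{s_j\geq r}C\delta(s_j)\leq C\delta(r)\leq N,
\]
provided $C_1$ is large. By induction $D(s_j)\leq M^2$ throughout, and
\[
D(r)\leq Me^{C\delta(r)}\leq M^2,\qquad\forall r\in[\theta C_1N,\theta R].
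\]
This is~\eqref{e.doubling}. For $r\in[\theta R,R]$ we have $D(r)\leq D(R)D(\theta R)\leq M^3$, which completes the proof of~\eqref{e.cube}. We may now apply~\eqref{e.step} at any $s\in[C_1N,R]$. It gives $D(\theta s)\leq e^{C\delta(s)}D(s)$, which is~\eqref{e.three}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.lip}]
Constants may now depend on the Lipschitz constant. We use two standard consequences of the frequency estimate of Garofalo and Lin~\cite{GL}. On balls of radius at most one, a three-ball inequality holds with some exponent $\alpha\in(0,1)$. Also $D(r)\leq(2D(s))^C$ for $r\leq s\leq1$.

Let $R_0:=R\wedge C\log M$. By~\eqref{e.initial} and~\eqref{e.cube}, $D\leq M^3$ on $[R_0,R]$. If $R_0\leq1$ we are done. Otherwise normalize $\|u\|_{R_0}=1$. On some ball of small fixed radius centered in $B_{\theta R_0}$, the norm of $u$ is at least $M^{-C}$. Join this ball to the origin by a chain of at most $CR_0$ balls, and apply the three-ball inequality along the chain. This gives
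\[
\|u\|_\theta\geq\exp\bigl(-C\alpha^{-CR_0}\log M\bigr)\geq\exp(-M^C).
\]
Hence $D\leq\exp(M^C)$ on $[1,R_0]$, and therefore also on $(0,1]$.
\end{proof}

\section{Optimality of the loss}\label{s.sharp}

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
We first check the example, in the original coordinates. Its correctors depend only on~$x_1$. From~\eqref{e.corr} we find
\[
\phi_1=0,\qquad
\phi_2\!:\!\xi^{\otimes2}=\frac{\cos2\pi x_1}{4\pi^2}\,\xi_2^2,\qquad
\ahom_4\!:\!\xi^{\otimes4}=\frac{\xi_2^4}{8\pi^2}.
\]
Thus~\eqref{e.nondeg} holds with $\xi=(i\sqrt2,1,0,\ldots,0)$.

Now assume~\eqref{e.nondeg}, and normalize $\ahom=I_d$. After a rotation and a rescaling of~$\xi$, we have $\xi=e_1+ie_2$. The implicit function theorem, applied to
\[
\zeta^{-2}\mathscr A\bigl(\zeta(\xi+g\bar\xi)\bigr)=4g+\zeta^2\,\ahom_4\!:\!(\xi+g\bar\xi)^{\otimes4}+O(\zeta^4),
\]
gives a holomorphic function $G(\zeta)=b\zeta^3+O(\zeta^5)$ with $b\neq0$ and $\mathscr A(\zeta\xi+G(\zeta)\bar\xi)=0$.

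Let $n$ be the largest integer with $\theta^{-n-d/2}<M$. Set
\[
r_0:=\theta^2r,\qquad\lambda:=n/r_0,\qquad A:=n^3/r_0^2=n\lambda^2.
\]
By the choice of the constants in the theorem, $\lambda$ is as small and $A$ is as large as we wish. With $z:=x_1+ix_2$, define
\[
q(x):=\frac{n!}{2\pi i}\oint e^{\zeta z+F(\zeta)}\frac{d\zeta}{\zeta^{n+1}},
\qquad
F(\zeta):=G(\zeta)\bar z-\frac{br_0^2}{n}\zeta^4,
\]
where the contour is a small circle around zero. This is a complex polynomial with leading part~$z^n$, and $\mathscr A(\nabla)q=0$.

Suppose that $r_0/2\leq|z|\leq r$. Substituting $\zeta=ne^{i\varphi}/z$, we get
\[
q=z^n\frac{n!}{2\pi n^n}\int_{-\pi}^\pi e^{n\Theta(\varphi)}\,d\varphi,
\qquad
\Theta(\varphi):=e^{i\varphi}-i\varphi+\frac1nF\Bigl(\frac{ne^{i\varphi}}z\Bigr).
\]
The last term of $\Theta$ is $O(\lambda^2)$ for $|\Im\varphi|\leq1$. So $\Theta$ has a critical point $\varphi_0=O(\lambda^2)$, with $\Theta(\varphi_0)=\Theta(0)+O(\lambda^4)$ and
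\[
\Theta(\varphi_0+s)-\Theta(\varphi_0)=e^{is}-1-is+O(\lambda^2s^2),\qquad s\in[-\pi,\pi].
\]
The integrand is periodic, so we may shift the contour through~$\varphi_0$. Laplace's method and Stirling's formula give $\log|q/z^n|=\Re F(n/z)+O(1+n\lambda^4)$. That is,
\[
\log\Bigl|\frac q{z^n}\Bigr|=A\,\Xi\Bigl(\frac z{r_0}\Bigr)+O(1+A\lambda^2),
\qquad
\Xi(w):=(|w|^2-1)\Re(bw^{-4}).
\]
For $|z|\leq r_0/2$, the contour $|\zeta|=2\lambda$ gives $|q|\leq C\sqrt n\,(r_0/2)^ne^{CA}$.

For $\rho\geq1$, the maximum of $\Xi$ on $\{|w|=\rho\}$ is $|b|\gamma(\rho)$, where $\gamma(\rho):=\rho^{-2}-\rho^{-4}$. We deduce that, for $\rho\in\{1,\theta^{-1},\theta^{-2}\}$,
\begin{equation}\label{e.asymp}
\log\frac{\|q\|_{\rho r_0}}{\|z^n\|_{\rho r_0}}=A\bigl(|b|\gamma(\rho)+o(1)\bigr)
\qquad\mbox{as }\lambda\to0\mbox{ and }A\to\infty.
\end{equation}
Indeed, for fixed $\eta>0$, the region $|z|\leq(1-\eta)\rho r_0$ contributes at most $n^Ce^{CA-\eta n}$ to the quotient, which is negligible. This gives the upper bound. For the lower bound, restrict the remaining region to a sector of angle~$\eta$ around a maximum point of~$\Xi$.

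By~\eqref{e.psiq}, the asymptotics~\eqref{e.asymp} also hold for $\psi:=\mathcal E_nq$. Let $u$ be whichever of $\Re\psi$ and $\Im\psi$ has the larger norm on $B_{\theta r}$. Then $u$ satisfies~\eqref{e.asymp} for $\rho=\theta^{-1}$, and satisfies its upper bound for the other two values. We have $\gamma(1)=0$, $\gamma(\theta^{-1})>0$ and
\[
2\gamma(\theta^{-1})-\gamma(\theta^{-2})=\theta^2(1-\theta^2)(2-\theta^2-\theta^4)>0.
\]
Since $\theta^{-n-d/2}\geq\theta M$, it follows that
\[
D(\theta r)\geq e^{cA}M\qquad\mbox{and}\qquad D(\theta r)\geq e^{cA}D(r).
\]
Here $A\geq c(\log M)^3/r^2$. Finally, $D(R)\to\theta^{-n-d/2}<M$ as $R\to\infty$.
\end{proof}

\section{A smooth counterexample below the minimal scale}\label{s.example}

The notation of this section is independent of the previous ones. In the variables $(x,t)\in\R^2\times\R$, we construct a solution of
\begin{equation}\label{e.schr}
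(\mathcal P+V)w=0,\qquad\mathcal P:=\partial_t^2+\nabla_x\cdot\mathbf b(t)\nabla_x,
\end{equation}
with $\mathbf b$ and $V$ real, smooth and periodic. A ground state transform will then remove~$V$.

The matrix $\mathbf b$ consists of \emph{barriers}, which alternately damp frequencies in the two coordinate directions. The potential is supported in short \emph{windows} between the barriers. In the $j$th window, the solution is dominated by one mode~$k_j$. The potential uses this mode to create $k_{j+1}$, and to cancel the other modes which the next barrier would not damp enough.

There are three parameters, chosen in this order: a small absolute constant~$\kappa$, a small~$\delta$, and a large~$T$. Until the proof of Theorem~\ref{t.example}, constants $C$ depend only on~$\kappa$, and those in $O(\cdot)$ are absolute. Let
\[
\cN:=\{n\in\Z^2:n_1+n_2\equiv1\bmod3\},
\qquad
k_j:=\begin{cases}4^je_1,&j\geq0\mbox{ even},\\4^je_2,&j\geq1\mbox{ odd}.\end{cases}
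\]
Note that $k_j\in\cN$. For $n\in\cN$, set $\tilde n:=(n_1,n_2+i\kappa)$ and
\begin{equation}\label{e.mu}
\mu_n:=(\tilde n\cdot\tilde n)^{1/2}=|n|+i\kappa\frac{n_2}{|n|}+O(\kappa^2).
\end{equation}
If $w=\sum_{n\in\cN}w_n(t)e^{i\tilde n\cdot x}$ and $V=\sum_mV_m(t)e^{im\cdot x}$, with $m_1+m_2\equiv0\bmod3$, then~\eqref{e.schr} becomes
\begin{equation}\label{e.modes}
-w_n''+q_nw_n=\sum_mV_mw_{n-m},\qquad q_n(t):=\tilde n\cdot\mathbf b(t)\tilde n.
\end{equation}

\subsection{The barriers}
The matrix $\mathbf b$ is smooth and $8T$-periodic. It equals the identity outside the barriers $\{|t-4iT|\leq T\}$, $i\in\Z$. The \emph{core} of a barrier is the interval $\{|t-4iT|\leq T/2\}$.

In the odd barriers, $\mathbf b=\operatorname{diag}(\alpha,1)$, where $1\leq\alpha\leq\kappa^{-2}$ and $\alpha=\kappa^{-2}$ on the core.

In the even barriers, we arrange for the mode $k_0$ to turn from growth to decay. Let $\mu:=\mu_{k_0}=\sqrt{1-\kappa^2}$. Choose a smooth, even, convex function~$\ell$ which is constant for $|t|\leq T/2$, equals $|t|-2T$ for $|t|\geq T$, and has $\ell''\leq C/T$. Fix a smooth $\chi$ which vanishes on $(-\infty,-1]$ and equals one on $[0,\infty)$. Given complex parameters $b_\pm$ with $|b_\pm|\leq1$, let
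\begin{equation}\label{e.turn}
y_*(t):=e^{-\mu\ell(t)}+\sum_\pm b_\pm\chi(\pm t-T)e^{\mu(\pm t-2T)}.
\end{equation}
For $|t|\leq T$, define $\mathbf b$ and the real functions $\beta,\gamma$ by
\[
\mathbf b=\begin{pmatrix}1&\gamma\\\gamma&\beta\end{pmatrix},
\qquad
q_{k_0}=1-\kappa^2\beta+2i\kappa\gamma=\frac{y_*''}{y_*}.
\]
This joins the identity smoothly at $|t|=T$. If $b_\pm=0$, then $\gamma=0$ and
\[
\kappa^2\beta=1-\mu^2(\ell')^2+\mu\ell''\in[\kappa^2,1+C/T],
\]
with $\beta=\kappa^{-2}$ on the core. For general $b_\pm$, the entries change by at most $Ce^{-T}$, and only outside the core. In particular, $\mathbf b$ is positive definite.

In the $i$th barrier, let $n^\perp$ be the component of~$n$ orthogonal to~$k_{|i|}$. We call $n$ \emph{exceptional} if $i$ is even and $n=k_0$. A solution of $y''=q_ny$ has the form
\[
Ae^{-\mu_ns}+Be^{\mu_ns}\quad\mbox{before the barrier},
\qquad
A'e^{-\mu_ns'}+B'e^{\mu_ns'}\quad\mbox{after it},
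\]
where $s:=t-(4i-2)T$ and $s':=s-4T$.

\begin{lemma}\label{l.barrier}
If $n$ is not exceptional, the solutions are described by
\begin{equation}\label{e.scatter}
A'=\tau A+r'B',\qquad B=rA+\tau'B',
\end{equation}
where
\[
|r|,|r'|\leq5e^{-T|n|}\qquad\mbox{and}\qquad|\tau|,|\tau'|\leq8e^{-T|n|-T|n^\perp|/(2\kappa)}.
\]
If $n^\perp=0$, they are described by $(A,B)=\mathsf M(A',B')$, with a matrix satisfying $|\mathsf M|\leq Ce^{6T|n|}$. All these coefficients are continuous in~$b_\pm$. The same statements hold with the direction of~$t$ reversed.
\end{lemma}

\begin{proof}
Let $n$ be nonexceptional. Then $\Re q_n>0$ in the barrier, and $\Re q_n\geq|n^\perp|^2/(2\kappa)^2$ on its core. In an even barrier with $n_2=0$, this uses that $n\in\cN\setminus\{k_0\}$ forces $|n_1|\geq2$.

Extend $q_n$ by $\mu_n^2$ outside the barrier, and let $y$ be the solution with $(A',B')=(1,0)$. We have $|y|''\geq(\Re q_n)|y|$, and $y\to0$ at $+\infty$. So $|y|$ is positive and nonincreasing, and it drops by a factor of at least $\cosh(T|n^\perp|/(2\kappa))$ across the core. At the left edge $s=T$ we have $\Re(y'/y)\leq0$, and therefore
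\[
2|\mu_nAe^{-\mu_nT}|=|\mu_ny-y'|\geq(\Re\mu_n)|y|.
\]
At that point, then, $|y|\leq4|Ae^{-\mu_nT}|$ and $|Be^{\mu_nT}|\leq5|Ae^{-\mu_nT}|$. At the right edge $|y|=|e^{\mu_nT}|$. This bounds $\tau=1/A$ and $r=B/A$. Reversing $t$ gives $\tau'$ and~$r'$.

If $n^\perp=0$, then $|q_n|\leq2|n|^2$. The energy $E:=|n|^2|y|^2+|y'|^2$ then satisfies $|E'|\leq3|n|E$, and Gronwall's inequality on an interval of length $4T$ bounds~$\mathsf M$.
\end{proof}

\subsection{The windows}
For $\sigma\in\{+,-\}$ and $j\geq0$, the window $(\sigma,j)$ is the interval
\[
t=\sigma\bigl((4j+2)T+s\bigr),\qquad|s|\leq1.
\]
The potential is $8T$-periodic, vanishes outside the windows, and has the form
\[
V\bigl(x,\epsilon(2T+s)\bigr)=\sum_mV_m^\epsilon(s)e^{im\cdot x},\qquad\epsilon\in\{+,-\},\quad|s|\leq1.
\]
In the window $(\sigma,j)$, its Fourier coefficients are thus $v_m(s):=V_m^\epsilon((-1)^js)$, with $\epsilon=\sigma(-1)^j$. For each~$\epsilon$, every $j\geq0$ occurs with exactly one~$\sigma$.

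Fix a smooth $\varrho\geq0$ with integral one, supported in $[-\frac18,\frac18]$. For $m\neq0$ we take
\begin{equation}\label{e.V}
V_m^\epsilon(s)=|m|\,\bigl(p_m^\epsilon\varrho+\tilde p_m^\epsilon\varrho'\bigr)(|m|s),
\qquad
p_{-m}^\epsilon=\overline{p_m^\epsilon},\quad\tilde p_{-m}^\epsilon=\overline{\tilde p_m^\epsilon}.
\end{equation}
We use the weights
\[
\omega(m):=e^{-|m|^{1/2}},\qquad\Omega_j(n):=\frac{\omega(n-k_j)}{|n|\wedge|k_j|}.
\]
They satisfy
\begin{equation}\label{e.conv}
\sum_{n'\in\cN}\omega(n-n')\Omega_j(n')\leq C\Omega_j(n),
\end{equation}
and the same holds with $\omega(\cdot-k_j)$ in place of~$\Omega_j$. Indeed, with $b:=|n-n'|\wedge|n'-k_j|$, we have
\[
\omega(n-n')\omega(n'-k_j)\leq e^{-\sqrt b/2}\omega(n-k_j),
\qquad
|n|\wedge|k_j|\leq(1+b)(|n'|\wedge|k_j|).
\]

The next lemma solves~\eqref{e.modes} in one window, given the incoming waves.

\begin{lemma}\label{l.window}
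Let $k=k_j$. Suppose that $v_m$ is supported in $\{|s|\leq1\wedge|m|^{-1}\}$, that $\|v_m\|_{L^1}\leq C\delta\omega(m)$, and that
\begin{equation}\label{e.data}
|A_n|,|B_n|\leq\delta^2e^{-3|n|}\omega(n-k).
\end{equation}
Then the system $-y_n''+\mu_n^2y_n=\sum_mv_my_{n-m}$ has a solution with
\[
y_n=\begin{cases}
(1_{\{n=k\}}+A_n)e^{-\mu_ns}+\widehat B_ne^{\mu_ns},&s\leq-1,\\
\widehat A_ne^{-\mu_ns}+B_ne^{\mu_ns},&s\geq1.
\end{cases}
\]
The outgoing amplitudes satisfy $|\widehat A_n|\leq2\omega(n-k)$, $|\widehat B_n|\leq C\delta e^{2|n|}\omega(n-k)$ and
\begin{equation}\label{e.out}
2\mu_n\bigl(\widehat A_n-1_{\{n=k\}}-A_n\bigr)=\int v_{n-k}(s)e^{(\mu_n-\mu_k)s}\,ds+\mathcal R_n,
\end{equation}
where $|\mathcal R_n|\leq C\delta^2\Omega_j(n)$. Moreover,
\begin{equation}\label{e.size}
\sup_{|s|\leq1}|y_n(s)|\leq Ce^{|k|}\omega(n-k)
\qquad\mbox{and}\qquad
\inf_{|s|\leq1/|k|}|y_k(s)|\geq\tfrac14.
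\end{equation}
\end{lemma}

\begin{proof}
Define
\[
(\mathcal Ky)_n(s):=\int\frac{e^{-\mu_n|s-s'|}}{2\mu_n}\sum_mv_m(s')y_{n-m}(s')\,ds'.
\]
We look for $y=y^0+h$, where $y^0_n:=1_{\{n=k\}}e^{-\mu_ks}$ and
\[
h_n=A_ne^{-\mu_ns}+B_ne^{\mu_ns}+(\mathcal Ky^0)_n+(\mathcal Kh)_n.
\]
Use the norm $\|h\|:=\sup_{n}\sup_{|s|\leq1}e^{|n|s}|h_n(s)|/\Omega_j(n)$. We have $|e^{-\mu_n|s-s'|}|\leq Ce^{-|n|(s-s')}$, and $(|n|-|n-m|)s'\leq1$ on the support of~$v_m$. With~\eqref{e.conv}, this gives $\|\mathcal K\|\leq C\delta$. The first three terms on the right also have norm at most $C\delta$; for $\mathcal Ky^0$ we use the factor $1/\mu_n$. So the Neumann series converges, and $\|h\|\leq C\delta$.

Let $f_n:=\sum_mv_my_{n-m}$. The outgoing amplitudes are
\[
\widehat A_n=1_{\{n=k\}}+A_n+\frac1{2\mu_n}\int e^{\mu_ns}f_n,
\qquad
\widehat B_n=B_n+\frac1{2\mu_n}\int e^{-\mu_ns}f_n.
\]
In $\int e^{|n|s}|f_n|$, the contribution of $y^0$ is at most $C\delta\omega(n-k)$, and that of $h$ is at most $C\delta^2\Omega_j(n)$. This proves the claims about the amplitudes.

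The lower bound in~\eqref{e.size} follows from $\|h\|\leq C\delta$. For the upper bound, estimate the same Neumann series in the norm $\sup_n\sup_{|s|\leq1}|h_n(s)|/\omega(n-k)$. In this norm we again have $\|\mathcal K\|\leq C\delta$, and the data are bounded by~$Ce^{|k|}$.
\end{proof}

The modes to be controlled in the $j$th window are
\[
\cD_j:=\Bigl\{n\in\cN:|n|+\frac{|n\cdot k_j|}{2\kappa|k_j|}\leq60|k_j|\Bigr\}.
\]
Note that $k_j\notin\cD_j$, and that $\cD_j$ contains the set $\mathcal I_j$ of points of $\cN$ on the segment $[0,k_{j+1}]$. One real potential can prescribe the integrals in~\eqref{e.out} for all of these modes at once.

\begin{lemma}\label{l.moments}
Fix~$\epsilon$. For $j\geq0$ and $n\in\cD_j$, let $c_n^j\in\mathbb C$ satisfy $|c_n^j|\leq\Omega_j(n)$. Then there are coefficients in~\eqref{e.V}, with $|p_m^\epsilon|+|\tilde p_m^\epsilon|\leq C\omega(m)$, such that
\[
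\int V^\epsilon_{n-k_j}\bigl((-1)^js\bigr)e^{(\mu_n-\mu_{k_j})s}\,ds=c_n^j,
\qquad\forall j\geq0,\ n\in\cD_j.
\]
Each coefficient is a real-linear function of at most two of the~$c_n^j$.
\end{lemma}

\begin{proof}
If $m\in\cD_j-k_j$, then $|m|\leq61\cdot4^j$, and the component of~$m$ along~$k_j$ is $-4^j(1+O(\kappa))$. Hence each pair $\{m,-m\}$ is subject to at most one condition with $j$ even and at most one with $j$ odd. After a conjugation if necessary, each condition prescribes
\[
\int V_m^\epsilon(s)e^{zs}\,ds=\Bigl(p_m^\epsilon-\frac z{|m|}\tilde p_m^\epsilon\Bigr)\int\varrho(s)e^{zs/|m|}\,ds
\]
for some $z$ with $|z|\leq2|m|$. The last integral has modulus at least~$\frac12$. If there is no condition, take both coefficients to be zero. If there is one, take $\tilde p_m^\epsilon=0$.

Suppose that there are two conditions. Then $m=n-k$ and $\pm m=n'-l$, where $k=k_j$ with $j$ even, $l=k_{j'}$ with $j'$ odd, $n\in\cD_j$ and $n'\in\cD_{j'}$. The lengths $|k|$, $|l|$ and $|m|$ are comparable, and
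\[
n=\mp l+O(\kappa|m|),\qquad n'=\mp k+O(\kappa|m|).
\]
In particular, both prescribed values are at most $C\omega(m)/|m|$.

The first exponent is $z_1=\mu_n-\mu_k$. The second is $z_2=\mu_l-\mu_{n'}$ for the upper sign, and the conjugate of this for the lower sign. By~\eqref{e.mu},
\[
\Im z_1=\mp\kappa+O(\kappa^2)\qquad\mbox{and}\qquad\Im z_2=\pm\kappa+O(\kappa^2).
\]
So $|z_1-z_2|\geq\kappa$. The two equations for $(p_m^\epsilon,\tilde p_m^\epsilon)$ can therefore be solved with a loss of at most $C|m|$.
\end{proof}

\subsection{The fixed point}
The size of the solution in the $j$th window will be~$a_j$, where
\[
a_0:=1,\qquad a_{j+1}:=e^{-7T|k_{j+1}|}a_j=e^{-28T|k_j|}a_j.
\]

\begin{proposition}\label{p.fixed}
There exist $b_\pm$, a smooth real periodic~$V$, and a smooth periodic $\varphi>0$ with $(\mathcal P+V)\varphi=0$, for which~\eqref{e.modes} has a solution on~$\R$ of the following form. In each window $(\sigma,j)$, we have $w_n=a_jy_n$ with $y$ as in Lemma~\ref{l.window}.
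\end{proposition}

\begin{proof}
Let $X$ be the set of all families consisting of:
\begin{itemize}
\item numbers $b_\pm$ with $|b_\pm|\leq1$;
\item coefficients $p_m^\epsilon,\tilde p_m^\epsilon$ as in~\eqref{e.V}, of modulus at most $\delta\omega(m)$;
\item amplitudes $A_n^{\sigma,j},B_n^{\sigma,j}$ satisfying~\eqref{e.data} with $k=k_j$.
\end{itemize}
This set is convex, and it is compact in the product topology. We define a map from $X$ to itself.

\smallskip
\emph{Step 1: The potential and the local solutions.} A point of~$X$ determines $\mathbf b$ and the part $V'$ of~$V$ with $m\neq0$. The function $V'$ is smooth and real, and $|V'|\leq C\delta$. Fix $\chi_0\in C_c^\infty((-1,1);[0,1])$ equal to one on $[-\frac12,\frac12]$, and set $V_0^\pm:=\eta\chi_0$.

The lowest periodic eigenvalue of $-\mathcal P-V$ is continuous and strictly decreasing in $\eta\in\R$. It is nonnegative at $\eta=-\sup|V'|$, where $V\leq0$. It is nonpositive at $\eta=\sup|V'|$, where $V\geq0$. Let $\eta$ be its unique zero. Then $|\eta|\leq C\delta$, the number $\eta$ depends continuously on the point of~$X$, and the ground state is the required~$\varphi$.

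Lemma~\ref{l.window} now gives $\widehat A_n^{\sigma,j}$, $\widehat B_n^{\sigma,j}$ and $\mathcal R_n^{\sigma,j}$ in every window.

\smallskip
\emph{Step 2: New amplitudes.} We mark new values with a star, and we introduce target values $Z_n^{\sigma,j}$ for $\widehat A_n^{\sigma,j}$. Fix $\sigma$ and drop it from the notation. We use the coefficients of Lemma~\ref{l.barrier} for the barrier between the windows $j$ and $j+1$, oriented away from $t=0$. For $n\in\mathcal I_j$, set
\[
A_n^{j+1,*}:=0,\qquad
(Z_n^j,B_n^{j,*}):=\frac{a_{j+1}}{a_j}\mathsf M\bigl(1_{\{n=k_{j+1}\}},\widehat B_n^{j+1}\bigr).
\]
A mode $n\notin\mathcal I_j$ is not exceptional. For such~$n$, set $Z_n^j:=0$ if $n\in\cD_j$ and $Z_n^j:=\widehat A_n^j$ otherwise, and let
\[
A_n^{j+1,*}:=\frac{a_j}{a_{j+1}}\tau Z_n^j+r'\widehat B_n^{j+1},
\qquad
B_n^{j,*}:=rZ_n^j+\frac{a_{j+1}}{a_j}\tau'\widehat B_n^{j+1}.
\]
For the barrier at $t=0$ and $n\neq k_0$, set
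\[
A_n^{+,0,*}:=\tau\widehat B_n^{-,0}+r'\widehat B_n^{+,0},
\qquad
A_n^{-,0,*}:=r\widehat B_n^{-,0}+\tau'\widehat B_n^{+,0}.
\]
Finally, set $A_{k_0}^{\pm,0,*}:=0$ and $b_\pm^*:=\widehat B_{k_0}^{\pm,0}$. Then $|b_\pm^*|\leq C\delta\leq1$.

We check~\eqref{e.data} for the new amplitudes, using Lemmas~\ref{l.barrier} and~\ref{l.window}.
\begin{itemize}
\item Each term containing $r$ or $r'$, and each term from the central barrier, is at most $Ce^{-(T-2)|n|}\omega(n-k)$, where $k$ is the mode of the window concerned.
\item The remaining term with $\tau'$ is at most $Ce^{-(T-2)|n|-28T|k_j|}$.
\item The remaining term with $\tau$ vanishes unless $n\notin\cD_j$. In that case $|\tau|\leq8e^{-T|n|/2-30T|k_j|}$, so the term is at most $Ce^{-T|n|/2-2T|k_j|}$.
\item For $n\in\mathcal I_j$ we have $|n|\leq|k_{j+1}|$, so $|Z_n^j|+|B_n^{j,*}|\leq Ce^{-(T-2)|k_{j+1}|}$.
\end{itemize}
Both $\omega(n-k_j)$ and $\omega(n-k_{j+1})$ are at least $e^{-|n|-4|k_j|}$. So, if $T$ is large in terms of~$\delta$, all new amplitudes satisfy~\eqref{e.data}. The same bound holds for $Z_n^j$ when $n\in\cD_j$.

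\smallskip
\emph{Step 3: The new potential.} For $n\in\cD_j$, let
\[
c_n^{\sigma,j}:=2\mu_n\bigl(Z_n^{\sigma,j}-A_n^{\sigma,j}\bigr)-\mathcal R_n^{\sigma,j}.
\]
Then $|c_n^{\sigma,j}|\leq C\delta^2\Omega_j(n)$. For each~$\epsilon$, apply Lemma~\ref{l.moments} to the numbers $c_n^{\sigma,j}$ with $\sigma=\epsilon(-1)^j$. This gives new coefficients of modulus at most $C\delta^2\omega(m)$, which is at most $\delta\omega(m)$ for small~$\delta$.

\smallskip
\emph{Step 4: Conclusion.} We have defined a map from $X$ to itself. Each of its coordinates is continuous, because the Neumann series and the sums over modes converge uniformly on~$X$. By the Schauder--Tychonoff theorem, it has a fixed point.

At a fixed point, \eqref{e.out} and Step~3 give $\widehat A_n^{\sigma,j}=Z_n^{\sigma,j}$ for $n\in\cD_j$. For the other~$n$, this holds by definition. The formulas of Step~2 are then exactly the relations of Lemma~\ref{l.barrier}, so the functions $a_jy_n^{\sigma,j}$ join across the barriers. The mode $k_0$ is joined across the central barrier by~\eqref{e.turn}.
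\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.example}]
Constants may now depend on all the parameters. Take the solution of Proposition~\ref{p.fixed}. Between consecutive windows, $|w_n|$ is convex unless $n$ is exceptional, so it is bounded by its values at the endpoints. An exceptional mode between the windows $j$ and $j+1$ is at most $Ca_{j+1}$, by Gronwall's inequality. By~\eqref{e.size}, the sum $\sum_n|w_n|$ is therefore bounded, and
\begin{equation}\label{e.upper}
\sum_n|w_n(t)|\leq Ca_je^{4^j}\qquad\mbox{for }|t|\geq(4j+2)T.
\end{equation}
Thus $w$ is a locally bounded distributional solution of~\eqref{e.schr}, and hence it is smooth. The function $u:=\Re w/\varphi$ solves
\[
\nabla\cdot\bigl(\varphi^2\operatorname{diag}(\mathbf b,1)\nabla u\bigr)=0\quad\mbox{in }\R^3.
\]
Since $\cN\cap(-\cN)=\emptyset$, taking the real part causes no cancellation between modes. So~\eqref{e.size} shows that the $L^2$ norm of~$u$ over $[0,2\pi]^2$ times the window $(+,j)$ is at least $c2^{-j}a_j$.

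Rescale the three variables so that all periods equal one, and multiply the coefficients by a constant to obtain~\eqref{e.ass}. If $d>3$, add variables on which nothing depends. The windows are now centered at $|x_3|=\frac j2+\frac14$, and~\eqref{e.upper} gives~\eqref{e.decay}. For $z\in\Z^d$ with $z_3=i\geq0$, we have
\begin{equation}\label{e.two}
\begin{aligned}
\|u\|_{L^2(z+[0,1]^d)}&\geq ce^{-C|z_2|}4^{-i}a_{2i},\\
|u(x)|&\leq Ce^{C|x_2|}e^{4^{2i+1}}a_{2i+1}\qquad\mbox{for }x_3\geq i+1.
\end{aligned}
\end{equation}

Let $R$ be large, and set $y:=\lfloor\theta R/2\rfloor e_3$ and $v:=u(y+\cdot)$. The set $y+E_{\theta R}$ contains $[0,1]^d$, and $\|v\|_{L^2(E_R)}\leq e^{CR}$. So $v$ satisfies~\eqref{e.initial} when $R=c'\log M$ with $c'$ small.

Now let $C\leq r\leq cR$. Then $y+E_r$ contains a lattice cube $z+[0,1]^d$ with $i:=z_3\geq\theta R/4$ such that $y+E_{\theta r}\subseteq\{x_3\geq i+1\}$. By~\eqref{e.two} and the definition of~$a_j$,
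\[
\frac{\|v\|_{L^2(E_r)}}{\|v\|_{L^2(E_{\theta r})}}\geq\exp\bigl(4^{2i}-Cr\bigr)\geq\exp(M^c).
\]
This is~\eqref{e.jump}.
\end{proof}

\begin{remark}
Three questions are not settled here. First, we do not claim that Theorem~\ref{t.main} gives the best rate at which the loss tends to one for $r\gg(\log M)^{3/2}$. Second, the initial scale in Theorem~\ref{t.example} is comparable to $\log M$, as it is in Filonov's example and in the spectral application proposed in~\cite{AKS2}. We do not know whether the same jump can occur when $R\gg\log M$. Third, our solution decays in only one direction, so it does not decide the conjecture that smooth periodic operators have no eigenvalues in $L^2(\R^d)$; see~\cite[Conjecture 6.13]{Ku} and~\cite{FH}.
\end{remark}

\end{document}
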